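\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{amsmath}

\newcommand{\wpre}{\mathit{wp}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\wand}{\mathbin{-\!\!*}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\ret}{\mathit{ret}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\simu}{\mathit{sim}}
\newcommand{\mono}{\mathit{mono}}
\newcommand{\framing}{\mathit{framing}}
\newcommand{\SC}{\mathit{SC}}
\newcommand{\RC}{\mathit{RC}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\ndif}[2]{\kw{if}\,(*)\,\{#1\}\ \kw{else}\,\{#2\}}

\begin{document}

\title{An Exact Condition for Verification-Preserving Inlining in Automatic Separation Logic Verifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inlining calls and unrolling loops lets a deductive verifier search for errors before specifications have been written. In automatic separation logic verifiers, it can report errors in programs that verify modularly, because proof search reacts to the resources currently owned. Dardinier, Parthasarathy, and M\"uller proved that a combination of framing and monotonicity properties excludes such false positives. Their condition is sufficient but not necessary, and it applies only to verifiers that do not backtrack.

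We replace it by a single, strictly weaker property, \emph{robust framing}, and prove a converse. Allowing annotations with ghost parameters, a library with well-founded recursion can be inlined without false positives in all well-behaved clients \emph{if and only if} it is robustly framing. For unrestricted recursion, a ranked form of the property is necessary and sufficient. Both results cover backtracking verifiers. For deterministic, recursion-free code, one self-composition per method checks the condition exactly. Finally, we show that the scope of the characterization cannot be widened at the same cost: the problem is $\Pi^1_1$-hard for unrestricted recursion, PSPACE-hard for a single client, and coNP-hard without ghost parameters, whereas robust framing is decidable in polynomial time on the finite instances used for the last two bounds.
\end{abstract}

\maketitle

\section{Introduction}

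A modular proof needs a contract for every method and an invariant for every loop. Writing these annotations for a faulty program is wasted effort, so it pays to look for errors first by inlining calls and unrolling loops up to a bound~\cite{Corral}. The errors found in this way should be true errors. Inlining is called \emph{verification-preserving} if the inlined program verifies whenever the original program verifies modularly with some annotation.

Dardinier, Parthasarathy, and M\"uller~\cite{DPM} discovered that this property fails in automatic verifiers for separation logic (SL)~\cite{Reynolds}, such as VeriFast~\cite{VeriFast} and Viper~\cite{Viper}. An inlined body sees all resources of its caller, and the surplus can mislead the proof search. Their main theorem states that inlining is verification-preserving under a \emph{semantic condition}: inlined bodies must be framing, and the code between calls must be monotonic. To our knowledge, this is the weakest sufficient condition published so far.

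Their work leaves three gaps. First, the condition is not necessary. It is not even necessary for a library to be \emph{always-preserving}, that is, safe to inline in every well-behaved client, a property that they determine for their benchmarks largely by hand. Second, their automatic check is a further approximation of the condition. Third, their model excludes verifiers that backtrack.

\paragraph{Approach.}
An annotation influences the verifier in two ways. At a call, it can withhold resources from the callee. At a return, it can discard (\emph{leak}) resources. A modular proof may do both at every depth of the call stack. We show that, to decide whether a library is always-preserving, it is enough to withhold resources once, at the start of a method body, and to leak only after the calls made directly by that body. Everything below those calls can simply be inlined. We call the resulting property \emph{robust framing}. It is stated for one method at a time and mentions no annotations.

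\paragraph{Contributions and outline.}
Sections~\ref{sec:problem} and~\ref{sec:ideas} motivate the condition. Our technical contributions are the following.
\begin{itemize}
\item We characterize the programs that have an annotation. This yields a form of inlining that is verification-preserving without any side condition (Sect.~\ref{sec:annot}).
\item We prove that robust framing is necessary for a library to be always-preserving, and sufficient if recursion is well-founded (Theorem~\ref{thm:exact}). A ranked form is exact for all libraries (Theorem~\ref{thm:rank}).
\item For arbitrary programs and inlining bounds, we obtain the main theorem of~\cite{DPM} from a strictly weaker hypothesis, for more annotations and more verifiers (Theorem~\ref{thm:bounded}).
\item We give an exact first-order form of the condition, and an exact check by a standard verifier for deterministic code (Sect.~\ref{sec:auto}).
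\item We prove lower bounds showing why the remaining hypotheses are needed (Sect.~\ref{sec:limits}).
\end{itemize}
As in~\cite{DPM}, assertions are semantic. Our sufficiency results hold with and without ghost parameters. Our necessity results need ghost parameters, which~\cite{DPM} also uses for its completeness result. The proofs are not mechanized, and we have not implemented the check.

\section{The Problem}\label{sec:problem}

One might try to make the semantic condition exact by keeping only one of its two parts. Figure~\ref{fig:ex} shows that neither part is the right property. The statements \texttt{inhale} and \texttt{exhale} add and remove resources, \texttt{[f]P} denotes the amount \texttt{f} of resource \texttt{P}, and \texttt{perm(P)} is the amount currently held.

\begin{figure}[h]
\small
\begin{verbatim}
method get() {                                   method log() { }
  f := perm(P); assert f > 0
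  exhale [f]P; inhale [f]B   // open [?f]P       method bad() {
  log()                                            inhale [1]P
  exhale [f]B; inhale [f]P   // close [f]P         log()
  f := 0                     // f leaves scope     assert perm(P) == 0
}                                                }
\end{verbatim}
\caption{Method \texttt{get} violates the semantic condition but is always-preserving. Method \texttt{bad} is framing but not always-preserving. Resources are pairs of non-negative rational amounts of \texttt{P} and \texttt{B}.}
\label{fig:ex}
\end{figure}

\subsection{Monotonicity is Not Necessary}\label{sec:get}

Method \texttt{get} exchanges all it owns of a predicate \texttt{P} for the predicate body \texttt{B}, and later undoes the exchange. This is a VeriFast idiom discussed in~\cite{DPM}, with a call inserted in the middle. The code before the call is not monotonic, since different amounts of \texttt{P} give different values of \texttt{f} and thus incomparable states. The semantic condition therefore rejects every client that calls \texttt{get} while holding some \texttt{P}.

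Yet no annotation can do better than inlining. From amounts $(p,q)$, the body fails if $p=0$. If $p>0$, the inlined body ends with $(p,q)$. If the contract of \texttt{log} leaks something, the body either fails or ends with $(p,q')$ for some $q'\le q$.

\subsection{Framing is Not Sufficient}

The inlined body of \texttt{bad} fails in every state, so it is vacuously framing. However, the client \texttt{bad()} verifies modularly if \texttt{log} requires \texttt{[1]P} and gives nothing back. The two examples differ in whether a leak after a call can help the rest of the body.

\section{Robust Framing: Key Ideas}\label{sec:ideas}

Framing compares a run of the inlined body from a state $\varphi$ with a run from a larger state $\varphi\oplus r$. Robust framing makes the same comparison, but lets the first run leak:
\begin{quote}
If the body can reach a postcondition $Q$ from $\varphi$ \emph{by discarding suitable resources after each of its own calls}, then the inlined body reaches at least $Q\oplus r$ from $\varphi\oplus r$.
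\end{quote}
Method \texttt{get} has this property and \texttt{bad} does not. Nothing is required of the individual statements between calls.

\paragraph{Why it is necessary.}
Every leaking strategy can be written as an annotation. The precondition takes all resources, the postcondition returns some of them, and a ghost parameter says which. A violation of robust framing thus gives a client that verifies modularly but fails after inlining.

\paragraph{Why it is sufficient.}
Suppose that the callees of a method are always-preserving. Then their contracts achieve no more than inlining followed by a leak. A modular proof of the body is therefore a leaking strategy, and robust framing converts it into a proof of the inlined body. This is an induction along calls, so it needs well-founded recursion. For a fixed inlining bound, the requirement is met by cutting the program off at the bound.

\section{Verification-Preserving Inlining}\label{sec:main}

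\subsection{State Model and Verification Language}

\paragraph{State model.}
Resources form a cancellative partial commutative monoid $(R,\oplus,u)$. The set of states is $\Sigma=\mathit{Store}\times R$. We write $(\sigma,h)\oplus r$ for $(\sigma,h\oplus r)$, and $\varphi\preceq\varphi'$ if $\varphi'=\varphi\oplus r$ for some $r$. Verification starts in a state $\iota$ with resource $u$. For $X\subseteq\Sigma$, the upward and downward closures are $\up X$ and $\down X$. We let $X\oplus r$ be the set of all defined sums $\varphi\oplus r$ with $\varphi\in X$, and $r\wand X$ the set of all $\varphi$ such that $\varphi\oplus r$ is undefined or lies in $X$. Associativity and commutativity give
\begin{equation}\label{eq:wand}
X\subseteq r\wand(X\oplus r),\qquad
(\up X)\oplus r\subseteq\up(X\oplus r),\qquad
(\up(r\wand X))\oplus r\subseteq\up X .
\end{equation}

\paragraph{Language and semantics.}
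A \emph{library} $M$ is a finite set of methods $m$ with bodies $s_m$. A program $(s,M)$ adds a \emph{client} statement $s$. Statements are
\[ s ::= a \mid s;s \mid \ndif{s}{s} \mid c . \]
Loops are reduced to calls in App.~\ref{app:loops}.

An atomic statement $a$ has, in each state $\varphi$, a finite family $\mathit{alt}(a,\varphi)$ of subsets of $\Sigma$, its \emph{alternatives}. The verifier succeeds if it can continue from all states of some alternative. An empty family means failure, and an empty alternative \emph{blocks}, as in $\kw{assume}\ \mathit{false}$. The verifier is \emph{non-backtracking} if there is never more than one alternative. Atomic statements are otherwise arbitrary. We assume that they include $\kw{assume}\ \mathit{false}$, the statement $\kw{set}\ \varphi$, which installs the store of $\varphi$ and inhales its resource, and $\kw{assert}\ X$, which fails outside $\up X$ and otherwise does nothing.

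A call $c$ consists of a callee $m$, a function $\inn_c$ that builds the callee's store from the caller's, and a function $\mathit{out}_c$ that updates the caller's store from the callee's final store. For $\varphi=(\sigma,h)$ let
\[ \inn_c(\varphi)=(\inn_c(\sigma),h),\qquad
\ret_{c,\varphi}(X)=\{(\tau,k)\mid(\mathit{out}_c(\sigma,\tau),k)\in X\}. \]
The pair $(m,\inn_c(\varphi))$ is the \emph{entry} of the call. Note that $\ret_{c,\varphi}$ depends only on the store of $\varphi$ and commutes with $\up$.

An \emph{environment} $E$ gives each method a monotone map $E_m$ on subsets of $\Sigma$. Environments form a complete lattice under pointwise inclusion $\sqsubseteq$, with greatest element $\top$. Weakest preconditions are monotone in $E$ and $X$, and are defined by
\begin{align*}
\wpre_E(a,X)&=\{\varphi\mid\exists S\in\mathit{alt}(a,\varphi).\ S\subseteq X\},\\
\wpre_E(s_1;s_2,X)&=\wpre_E(s_1,\wpre_E(s_2,X)),\\
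\wpre_E(\ndif{s_1}{s_2},X)&=\wpre_E(s_1,X)\cap\wpre_E(s_2,X),\\
\wpre_E(c,X)&=\{\varphi\mid\inn_c(\varphi)\in E_m(\ret_{c,\varphi}(X))\}.
\end{align*}

The verifiers of~\cite{DPM} are non-backtracking instances of this model, since their states decompose into a store and a cancellative resource. Like that paper, we abstract from variable renaming, and we take the variables in scope to be fixed by the program point.

\paragraph{Inlining.}
Inlining with bound $n$ expands calls to depth $n$ and replaces the remaining calls by $\kw{assume}\ \mathit{false}$. Accordingly, let
\[ I^0=\top,\qquad I^{n+1}_m=\wpre_{I^n}(s_m,\cdot),\qquad
I=\textstyle\bigcap_n I^n,\qquad L_m(X)=I_m(\up X). \]
The program inlined with bound $n$ verifies iff $\iota\in\wpre_{I^n}(s,\Sigma)$. The environment $L$ describes an inlined call followed by a freely chosen leak. Clearly $I\sqsubseteq L$.

\begin{lemma}\label{lem:limit}\textbf{Unfolding.}
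$I_m=\wpre_I(s_m,\cdot)$ for every method $m$.
\end{lemma}
\begin{proof}
Call $E$ continuous if each $E_m$ preserves intersections of descending sequences. For descending sequences of continuous environments $E^i$ and of sets $X_i$, we claim
\begin{equation}\label{eq:cont}
\textstyle\bigcap_i\wpre_{E^i}(s,X_i)=\wpre_{\bigcap_iE^i}(s,\bigcap_iX_i).
\end{equation}
We use induction on $s$. For an atomic statement and a state on the left, one of the finitely many alternatives is contained in infinitely many $X_i$, and hence in all. For a call, $\bigcap_iE^i_m(Y_i)=\bigcap_i\bigcap_jE^i_m(Y_j)=\bigcap_iE^i_m(\bigcap_jY_j)$. The other cases follow from the induction hypothesis. With $E^i$ constant, (\ref{eq:cont}) shows inductively that each $I^n$ is continuous. With $E^i=I^i$ and $X_i$ constant, it proves the lemma.
\end{proof}

\paragraph{Runs.}
Let $O$ assign a set $O_m(\varphi)\subseteq\Sigma$ to each entry. An \emph{$O$-run} of a statement takes either branch of a conditional, moves to any state of any alternative of an atomic statement, and lets a call with entry $(m,\varphi)$ end in any state of $O_m(\varphi)$. Let $\Out$ be the least family such that $\Out_m(\varphi)$ contains the final states of all $\Out$-runs of $s_m$ from $\varphi$. \emph{Inlined runs} are $\Out$-runs, and \emph{leaky runs} are $\down\Out$-runs. We say that $O$ \emph{supports} $E$ if $\varphi\in E_m(X)$ always implies $\varphi\in E_m(X\cap O_m(\varphi))$.

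\begin{lemma}\label{lem:runs}\textbf{Only reachable states matter.}
Let $O$ support $E$, and let $Z$ be the set of final states of $O$-runs of $s$ from $\varphi$.
\begin{enumerate}
\item If $\varphi\in\wpre_E(s,X)$, then $\varphi\in\wpre_E(s,X\cap Z)$.
\item Suppose that $\psi\in E'_m(Y)$ implies $\psi\in E_m(Y)$, for all $Y$ and all entries $(m,\psi)$ at which an $O$-run of $s$ from $\varphi$ arrives. Then $\varphi\in\wpre_{E'}(s,X)$ implies $\varphi\in\wpre_E(s,X)$.
\end{enumerate}
Moreover, $\Out$ supports $I$, and $\down\Out$ supports $L$.
\end{lemma}
\begin{proof}
Both items are proved by induction on $s$, and only $s_1;s_2$ is not immediate. Let $Z_1$ be the set of final states for $s_1$. For (1), we get $\varphi\in\wpre_E(s_1,\wpre_E(s_2,X)\cap Z_1)$ and apply the induction hypothesis for $s_2$ to each state of $Z_1$. For (2), the induction hypothesis for $s_1$ and (1) give $\varphi\in\wpre_E(s_1,\wpre_{E'}(s_2,X)\cap Z_1)$, and we finish in the same way.

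By (1) and induction on $n$, $\Out$ supports each $I^n$, and hence $I$. The claim for $L$ follows from $\up X\cap O\subseteq\up(X\cap\down O)$.
\end{proof}

\subsection{Existence of Annotations}\label{sec:annot}

\begin{definition}\textbf{Annotations.}
An annotation $\mathcal A$ gives each method $m$ a non-empty set $G_m$ of ghost values, and a precondition $P_m(g)\subseteq\Sigma$ and postcondition $Q_m(g)\subseteq\Sigma$ for each $g\in G_m$. It gives each occurrence of a call a \emph{ghost argument}, a function from the caller's ghost value and current state to a ghost value of the callee. The client has a single ghost value. The annotation is \emph{plain} if $G_m=\mathit{Store}$, all states of $P_m(\sigma)$ have store $\sigma$, and each ghost argument is the callee's initial store.
\end{definition}

The contracts in the main theorem of~\cite{DPM} depend only on arguments and results, so they are plain. That paper also allows ill-defined assertions, which only cause additional failures.

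Consider a call $c$ to $m$ in state $\varphi$, with ghost argument evaluating to $g'$. A \emph{remainder} is an $r$ such that $\inn_c(\varphi)=p\oplus r$ for some $p\in P_m(g')$. The verifier's heuristic offers a family of non-empty sets of remainders. We require only that it offers at least one set when a remainder exists. The modular precondition $\wpre^{\mathcal A,g}$, for a caller with ghost value $g$, is defined like $\wpre_E$ except at calls. There, $\varphi\in\wpre^{\mathcal A,g}(c,X)$ iff all $r$ in some offered set satisfy
\[ Q_m(g')\subseteq r\wand\ret_{c,\varphi}(X). \]
The program \emph{verifies modularly} with $\mathcal A$ if $\iota\in\wpre^{\mathcal A}(s,\Sigma)$ and $P_m(g)\subseteq\wpre^{\mathcal A,g}(s_m,\up Q_m(g))$ for all $m$ and $g$. It is \emph{verifiable} if it verifies modularly with some annotation. Inlining with bound $n$ is \emph{verification-preserving} if verifiability implies $\iota\in\wpre_{I^n}(s,\Sigma)$.

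The following monotone operator expresses withholding and leaking. It applies the known frame closure of a predicate transformer~\cite{Hoare,CFML} to method bodies:
\[ F(E)_m(X)=\{\varphi\oplus r\mid\varphi\in\wpre_E(s_m,\up(r\wand X))\}. \]
Let $W$ be the greatest fixed point of $F$, and let $W^n=F^n(\top)$.

\begin{theorem}\label{thm:annot}\textbf{Existence of annotations.}
$(s,M)$ is verifiable iff $\iota\in\wpre_W(s,\Sigma)$.
\end{theorem}
\begin{proof}
Suppose that the program verifies with $\mathcal A$. Define
\[ E^{\mathcal A}_m(X)=\{p\oplus r\mid\exists g.\ p\in P_m(g)\wedge Q_m(g)\subseteq r\wand X\}. \]
Offered sets are non-empty, so $\wpre^{\mathcal A,g}(t,X)\subseteq\wpre_{E^{\mathcal A}}(t,X)$ holds for calls $t$, and by induction for all statements. If $p,r,g$ witness $p\oplus r\in E^{\mathcal A}_m(X)$, then
\[ p\in\wpre_{E^{\mathcal A}}(s_m,\up Q_m(g))\subseteq\wpre_{E^{\mathcal A}}(s_m,\up(r\wand X)). \]
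Hence $E^{\mathcal A}\sqsubseteq F(E^{\mathcal A})$. It follows that $E^{\mathcal A}\sqsubseteq W$ and $\iota\in\wpre_W(s,\Sigma)$.

Conversely, let $G_m$ consist of all pairs $(P,Q)$ with $|P|\le1$ and $P\subseteq\wpre_W(s_m,\up Q)$, and let $P_m$ and $Q_m$ be the projections. We claim that, for each statement $t$ and set $X$, the ghost arguments in $t$ can be chosen such that the modular precondition contains $\wpre_W(t,X)$.

For $t_1;t_2$, choose them for $(t_2,X)$ and for $(t_1,\wpre_W(t_2,X))$. For a conditional, choose them in both branches. For a call $c$ and $\varphi\in\wpre_W(c,X)$, let $Y=\ret_{c,\varphi}(X)$. Since $W=F(W)$, we can write $\inn_c(\varphi)=p\oplus r$ with $p\in\wpre_W(s_m,\up(r\wand Y))$. Pass the ghost value $(\{p\},r\wand Y)$ in state $\varphi$. By cancellativity, $r$ is the only remainder, so the call succeeds under every heuristic. In all other states, pass $(\emptyset,\emptyset)$.

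This proves the claim. Apply it to $(s_m,\up Q)$ for each $(P,Q)\in G_m$, and to $(s,\Sigma)$.
\end{proof}

The environment $W^n$ is itself a form of inlining. Each expanded body is preceded by an angelic choice of a frame and followed by an angelic leak. This form needs no side condition.

\begin{corollary}\textbf{Angelic inlining.}
If $(s,M)$ is verifiable, then $\iota\in\wpre_{W^n}(s,\Sigma)$ for all $n$. The converse holds if each resource has only finitely many decompositions $h\oplus r$.
\end{corollary}
\begin{proof}
The first claim follows from $W\sqsubseteq W^n$. Under the finiteness assumption, $X\mapsto\up(r\wand X)$ preserves descending intersections, and membership in $F(E)_m(X)$ is a finite disjunction. So (\ref{eq:cont}) extends to $F$. As in Lemma~\ref{lem:limit}, each $W^n$ is continuous and $\bigcap_nW^n$ is a fixed point, hence equal to $W$. Now apply (\ref{eq:cont}) to $s$.
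\end{proof}

Standard verifiers do not search over frames, so we return to ordinary inlining. We will use two facts about $W$:
\begin{equation}\label{eq:W}
L\sqsubseteq W,\qquad\up W_m(X)\subseteq W_m(\up X).
\end{equation}
For the first, Lemma~\ref{lem:limit} and the choice $r=u$ give $L_m(X)=\wpre_I(s_m,\up X)\subseteq F(L)_m(X)$. For the second, add the surplus $d$ to the frame and use $r\wand X\subseteq(r\oplus d)\wand\up X$.

\subsection{Robust Framing}

Following~\cite{DPM}, we allow the states under consideration to be restricted. A \emph{resource bound} $D$ is a set of entries, and $D_m=\{\varphi\mid(m,\varphi)\in D\}$. Outside $D$ we assume nothing about what a contract can achieve, and so define
\[ L^D_m(X)=L_m(X)\cup(\Sigma\setminus D_m). \]
This environment is also supported by $\down\Out$. If $D$ is not mentioned, it consists of all entries, and then $L^D=L$.

\begin{definition}\label{def:rf}\textbf{Robust framing.}
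$M$ is \emph{robustly framing on $D$} if, for all $m$, all $\varphi\oplus r\in D_m$, and all $Q\subseteq\Sigma$,
\[ \varphi\in\wpre_{L^D}(s_m,Q)\ \Longrightarrow\ \varphi\oplus r\in I_m(\up(Q\oplus r)). \]
\end{definition}

Write $(m,\varphi')\to e$ if a leaky run of $s_m$ from some $\varphi\preceq\varphi'$ arrives at a call with entry $e$. We call $D$ \emph{closed} if it is closed under $\to$, and \emph{well-founded} if it contains no infinite $\to$-path. The set of all entries is closed. In a recursion-free library, every $D$ is well-founded.

For a call-free statement $t$ and a set of states $T$, let $\mono(T,t)$ mean that $\down T\cap\up\wpre(t,X)\subseteq\wpre(t,\up X)$ for all $X$. A client is \emph{monotonic} if its maximal call-free substatements $t$ satisfy $\mono(\Sigma,t)$.

\begin{definition}\textbf{Always-preserving libraries.}
$M$ is \emph{always-preserving on $D$} if inlining is verification-preserving for every bound and every monotonic client whose inlined runs from $\iota$ arrive only at entries in $D$.
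\end{definition}

In~\cite{DPM}, the clients are delimited syntactically. The proof of Lemma~\ref{lem:test} will show that the choice of class matters little, because it suffices to consider the \emph{test clients}
\[ \kw{set}\ \varphi;\ m();\ \kw{assert}\ X, \]
in which the call passes and returns the whole store.

To compare the two verifications of a client, let $\simu_E(T,t)$ mean that
\[ T\cap\up\wpre_E(t,X)\subseteq\wpre_I(t,\up X)\quad\text{for all }X. \]
Let $\nxt(T,t)$ be the set of final states of inlined runs of $t$ from states in $T\cap\wpre_I(t,\Sigma)$. The next lemma isolates the simulation argument of~\cite{DPM}.

\begin{lemma}\label{lem:sim}\textbf{Composition.}
\begin{enumerate}
\item $\simu_E(T,t_1)$ and $\simu_E(\nxt(T,t_1),t_2)$ imply $\simu_E(T,t_1;t_2)$.
\item $\simu_E(T,t_1)$ and $\simu_E(T,t_2)$ imply $\simu_E(T,\ndif{t_1}{t_2})$.
\item If $c$ calls $m$ and $\inn_c(T)\cap\up E_m(Y)\subseteq I_m(\up Y)$ for all $Y$, then $\simu_E(T,c)$.
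\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $Y=\wpre_E(t_2,X)$ and $\varphi\in T\cap\up\wpre_E(t_1,Y)$. Then $\varphi\in\wpre_I(t_1,\up Y)$. Lemma~\ref{lem:runs}(1) shrinks the postcondition to $\up Y\cap\nxt(T,t_1)$, which is contained in $\wpre_I(t_2,\up X)$. Item (2) is immediate. Item (3) holds because comparable states have the same store and $\ret_{c,\varphi}$ commutes with $\up$.
\end{proof}

\begin{lemma}\label{lem:test}\textbf{Eliminating the clients.}
$M$ is always-preserving on $D$ iff $W\sqsubseteq L^D$.
\end{lemma}
\begin{proof}
Let $M$ be always-preserving on $D$, and let $\varphi\in D_m\cap W_m(X)$. The test client $s$ for $m,\varphi,X$ is monotonic, and $\iota\in\wpre_E(s,\Sigma)$ iff $\varphi\in E_m(\up X)$. By Theorem~\ref{thm:annot} it is verifiable. Hence $\varphi\in I^n_m(\up X)$ for all $n$, that is, $\varphi\in L_m(X)$.

Conversely, let $W\sqsubseteq L^D$. By (\ref{eq:W}), $D_m\cap\up W_m(Y)\subseteq I_m(\up Y)$. Let $s$ be a client as in the definition. For a substatement $t$, let $T_t$ be the set of states in which inlined runs of $s$ from $\iota$ arrive at $t$. Then $\simu_W(T_t,t)$ holds for maximal call-free $t$ by monotonicity, and for calls by Lemma~\ref{lem:sim}(3). The other two items give $\simu_W(\{\iota\},s)$. If the program is verifiable, we obtain $\iota\in\wpre_I(s,\Sigma)\subseteq\wpre_{I^n}(s,\Sigma)$ for all $n$.
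\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:exact}\textbf{Robust framing is exact.}
\begin{enumerate}
\item If $D$ is well-founded and $M$ is robustly framing on $D$, then $M$ is always-preserving on $D$.
\item If $D$ is closed and $M$ is always-preserving on $D$, then $M$ is robustly framing on $D$.
\end{enumerate}
In particular, a library whose relation $\to$ has no infinite path is always-preserving iff it is robustly framing.
\end{theorem}
\begin{proof}
In both parts we use Lemma~\ref{lem:test}.

(1) We show by well-founded induction on $(m,\varphi')\in D$ that $\varphi'\in W_m(X)$ implies $\varphi'\in L_m(X)$, for all $X$. Since $W=F(W)$, we have $\varphi'=\varphi\oplus r$ with $\varphi\in\wpre_W(s_m,Q)$, where $Q=\up(r\wand X)$. Consider an entry at which a leaky run of $s_m$ from $\varphi$ arrives. Either it lies outside $D$, or the induction hypothesis applies to it. In both cases, $W$ is below $L^D$ at this entry. Lemma~\ref{lem:runs}(2), with $E=L^D$ and $E'=W$, gives $\varphi\in\wpre_{L^D}(s_m,Q)$. Robust framing and (\ref{eq:wand}) now give
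\[ \varphi'\in I_m(\up(Q\oplus r))\subseteq I_m(\up X)=L_m(X). \]

(2) Let $\varphi\oplus r\in D_m$ and $\varphi\in\wpre_{L^D}(s_m,Q)$. Since $D$ is closed, leaky runs of $s_m$ from $\varphi$ arrive only at entries where $L^D$ and $L$ agree. Lemma~\ref{lem:runs}(2), (\ref{eq:W}), and (\ref{eq:wand}) give
\[ \varphi\in\wpre_L(s_m,Q)\subseteq\wpre_W\bigl(s_m,\up(r\wand(Q\oplus r))\bigr). \]
Thus $\varphi\oplus r\in F(W)_m(Q\oplus r)=W_m(Q\oplus r)$. Since $W\sqsubseteq L^D$ and $\varphi\oplus r\in D_m$, we conclude that $\varphi\oplus r\in I_m(\up(Q\oplus r))$.
\end{proof}

\subsection{Inlining with a Fixed Bound}

We now consider an arbitrary program, with no assumption on termination or on the client. Its \emph{truncation} $(s|n,M|n)$ has methods $m^0,\dots,m^n$ for each $m\in M$. Here $t|k$ denotes $t$ with every call to a method $m'$ redirected to $m'^{\,k}$. The body of $m^0$ is $\kw{assume}\ \mathit{false}$, and the body of $m^{k+1}$ is $s_m|k$. The library $M|n$ is recursion-free. By induction on $k$, its environments satisfy $I_{m^k}=I^k_m$ and $W_{m^k}=W^k_m$.

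\begin{definition}\textbf{Robust condition.}
$\RC^n(s,M)$ holds if there is a resource bound $D$ such that $M|n$ is robustly framing on $D$, and $\iota\in\wpre_{L^D}(s|n,\Sigma)$ implies $\iota\in\wpre_I(s|n,\Sigma)$.
\end{definition}

The second requirement is robust framing for the client, with the empty frame and the trivial postcondition.

For comparison, we restate the semantic condition of~\cite{DPM}. Let $\framing(T,t)$ mean that $\varphi\oplus r\in\down T$ and $\varphi\in\wpre_I(t,X)$ always imply $\varphi\oplus r\in\wpre_I(t,\up(X\oplus r))$. Without backtracking, $\mono$ and $\framing$ are the bounded monotonicity and bounded framing of~\cite{DPM}, as one sees by taking $X$ to be the set of outcomes from the smaller state. The semantic condition $\SC^n(s,M)$ is $\SC(\{\iota\},s|n)$, evaluated in $M|n$ by the first applicable clause below:
\begin{align*}
\SC(T,t)&=\mono(T,t)\quad\text{if $t$ is call-free},\\
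\SC(T,t_1;t_2)&=\SC(T,t_1)\wedge\SC(\nxt(\down T,t_1),t_2),\\
\SC(T,\ndif{t_1}{t_2})&=\SC(T,t_1)\wedge\SC(T,t_2),\\
\SC(T,c)&=\framing(\inn_c(T),s_m)\wedge\SC(\inn_c(T),s_m)\quad\text{if $c$ calls $m$}.
\end{align*}
The main theorem of~\cite{DPM} says that $\SC^n(s,M)$ implies verification-preserving inlining with bound $n$, for plain annotations and non-backtracking verifiers.

\begin{theorem}\label{thm:bounded}\textbf{Verification-preserving inlining.}
Let $(s,M)$ be any program and $n$ any bound.
\begin{enumerate}
\item If $\RC^n(s,M)$ holds, then the program inlined with bound $n$ verifies iff $(s|n,M|n)$ is verifiable. In particular, inlining with bound $n$ is verification-preserving.
\item $\SC^n(s,M)$ implies $\RC^n(s,M)$, and the converse fails.
\item The equivalence in (1) holds for all bounds $k\le n$ and all monotonic clients iff $M|n$ is robustly framing.
\end{enumerate}
\end{theorem}
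\begin{proof}
(1) In $M|n$, every $D$ is well-founded. Theorem~\ref{thm:exact}(1), Lemma~\ref{lem:test}, and (\ref{eq:W}) give $I\sqsubseteq W\sqsubseteq L^D$. By the requirement on the client, the three environments agree on whether $s|n$ verifies from $\iota$. Theorem~\ref{thm:annot} yields the equivalence. If $(s,M)$ is verifiable, then so is its truncation, because $W\sqsubseteq W^n$ in $M$.

(2) Unfold $\SC(\{\iota\},s|n)$ completely. For a method $m$ of $M|n$, let $D_m$ be the union of the sets $\down\inn_c(T)$ over all occurring instances $\SC(T,c)$ with callee $m$. We claim that $\simu_{L^D}(\down T,t)$ holds for every occurring instance $\SC(T,t)$.

For call-free $t$, this is $\mono(T,t)$. For a call, let $\varphi\preceq\varphi'\in\inn_c(\down T)=\down\inn_c(T)$ and $\varphi\in L^D_m(Y)$. Then $\varphi\in D_m$, so $\varphi\in I_m(\up Y)$. Framing of $s_m$ gives $\varphi'\in I_m(\up Y)$, and Lemma~\ref{lem:sim}(3) applies. The remaining cases follow from Lemma~\ref{lem:sim}(1) and (2).

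For $t=s|n$, the claim is the requirement on the client. For robust framing, let $\varphi\oplus r\in\down\inn_c(T)$ for an occurring instance, and let $\varphi\in\wpre_{L^D}(s_m,Q)$. The claim for $\SC(\inn_c(T),s_m)$ gives $\varphi\in\wpre_I(s_m,\up Q)$. Framing and (\ref{eq:wand}) give $\varphi\oplus r\in I_m(\up(Q\oplus r))$.

To refute the converse, take $M=\{\texttt{get},\texttt{log}\}$, the client \texttt{inhale [1]P; get()}, and $n\ge2$. Section~\ref{sec:get} shows that $\SC^n$ fails. It also shows that $\texttt{get}^k$ satisfies Def.~\ref{def:rf} on all entries for $k\ge2$. For $\texttt{get}^1$, the smaller run fails or both runs block. The other methods are trivial, and the inlined client verifies. So $\RC^n$ holds.

(3) One direction of the equivalence always holds, since $I\sqsubseteq W$. If $M|n$ is robustly framing, it is always-preserving, and the clients $s|k$ give the other direction. Conversely, each test client of $M|n$ has the form $s|k$ for a monotonic $s$. So the proof of Lemma~\ref{lem:test} gives $W\sqsubseteq L$ in $M|n$, and Theorem~\ref{thm:exact}(2) applies.
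\end{proof}

In~\cite{DPM}, partial annotations are compiled into \textbf{assert} statements. These are atomic statements here, so the theorem also applies to the compiled program.

\subsection{Unrestricted Recursion}

When recursion is not well-founded, a modular proof can postpone a failure forever. Section~\ref{sec:pi11} gives an example. A ranking excludes exactly this.

Call $(m,\varphi,X)$ a \emph{false triple} if $\varphi\notin L_m(X)$. By (\ref{eq:wand}), robust framing on all entries is equivalent to $F(L)\sqsubseteq L$. It thus says that each false triple can be refuted from the method body, provided that all false triples about the callees are taken as refuted. Given a map $\rho$ from false triples to ordinals, let
\[ L^{<\alpha}_m(X)=\{\varphi\mid\text{no false triple $(m,\varphi,X')$ with $X'\supseteq X$ has rank below $\alpha$}\}. \]
We call $\rho$ a \emph{ranking} if $\varphi\notin F(L^{<\alpha})_m(X)$ for every false triple $(m,\varphi,X)$ of rank $\alpha$. This is robust framing in which each refutation may use only triples of smaller rank.

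\begin{theorem}\label{thm:rank}\textbf{Exactness for all libraries.}
A library is always-preserving iff it has a ranking.
\end{theorem}
\begin{proof}
Given a ranking, we show by induction on $\alpha$ that false triples of rank $\alpha$ satisfy $\varphi\notin W_m(X)$. The induction hypothesis and monotonicity give $W\sqsubseteq L^{<\alpha}$. Hence $W=F(W)\sqsubseteq F(L^{<\alpha})$, which proves the step. Thus $W\sqsubseteq L$, and Lemma~\ref{lem:test} applies.

Conversely, an always-preserving library has $W=L$, by Lemma~\ref{lem:test} and (\ref{eq:W}). Extend $W^n$ to all ordinals by taking intersections at limits. This descending sequence reaches $W$. For a false triple, the first $\beta$ with $\varphi\notin W^\beta_m(X)$ is therefore a successor $\alpha+1$. Give the triple rank $\alpha$. Whenever $\psi\notin W^\alpha_{m'}(Y)$, the triple $(m',\psi,Y)$ is false and has rank below $\alpha$. So $L^{<\alpha}\sqsubseteq W^\alpha$, and $F(L^{<\alpha})\sqsubseteq W^{\alpha+1}$, as required.
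\end{proof}

\section{Automation for Robust Framing}\label{sec:auto}

In this section, the verifier is non-backtracking. A run \emph{fails} or \emph{blocks} if it reaches an atomic statement that does so, possibly inside an inlined callee. Induction on $n$ shows that $\varphi\in I^n_m(X)$ iff no run of $m$ from $\varphi$ with call depth at most $n$ fails or ends outside $X$. Hence
\begin{equation}\label{eq:demonic}
\varphi\in I_m(X)\iff\text{no inlined run of $s_m$ from $\varphi$ fails, and }\Out_m(\varphi)\subseteq X .
\end{equation}

\paragraph{First-order form.}
The quantifier over postconditions in Def.~\ref{def:rf} can be removed.

\begin{proposition}\label{prop:fo}
$M$ is robustly framing on $D$ iff the following hold for all $m$ and $\varphi\oplus r\in D_m$.
\begin{enumerate}
\item If an inlined run of $s_m$ from $\varphi\oplus r$ fails, then $\varphi\notin\wpre_{L^D}(s_m,\Sigma)$.
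\item If $\psi'\in\Out_m(\varphi\oplus r)$, then $\varphi\notin\wpre_{L^D}(s_m,\Sigma\setminus\{\psi\mid\psi\oplus r\preceq\psi'\})$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (\ref{eq:demonic}), the conclusion of Def.~\ref{def:rf} is false for $Q$ iff a run fails or some $\psi'\in\Out_m(\varphi\oplus r)$ lies outside $\up(Q\oplus r)$. The displayed postconditions are the largest sets $Q$ for which these events occur, and $\wpre$ is monotone.
\end{proof}

Call an instance \emph{explicit} if $\Sigma$ is finite, and $\oplus$, the atomic statements, and parameter passing are given by tables.

\begin{corollary}\label{cor:ptime}
For explicit recursion-free libraries, being always-preserving is decidable in polynomial time.
\end{corollary}
\begin{proof}
Compute $\Out_m$ and the failing states of each method, callees first. By (\ref{eq:demonic}), one backward pass over $s_m$ then computes $\wpre_L(s_m,Q)$ for a given $Q$. Proposition~\ref{prop:fo} needs at most $|\Sigma|+1$ passes for each $m$ and $r$. Apply Theorem~\ref{thm:exact}.
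\end{proof}

\paragraph{An exact check for deterministic code.}
Call a library \emph{deterministic} if every alternative has at most one state and the branches of every conditional start with $\kw{assume}\ b$ and $\kw{assume}\ \neg b$. In this case we let runs follow the branch whose guard holds, and fail if the guard is undefined. Without recursion, every maximal run fails, blocks, or terminates. The inlined run from a given state is unique.

\begin{proposition}\label{prop:det}
Let $M$ be deterministic and recursion-free, and let $D$ be closed. Then $M$ is always-preserving on $D$ iff the following holds for all $m$, all $\varphi\oplus r\in D_m$, and every non-failing maximal leaky run of $s_m$ from $\varphi$. The inlined run from $\varphi\oplus r$ does not fail, and if it terminates in $\psi'$, then the leaky run terminates in a state $\psi$ with $\psi\oplus r\preceq\psi'$.
\end{proposition}
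\begin{proof}
By Theorem~\ref{thm:exact}, we may consider robust framing. Since $D$ is closed, Lemma~\ref{lem:runs}(2) lets us replace $L^D$ by $L$. Induction on $t$, using (\ref{eq:demonic}) at calls, shows that $\varphi\in\wpre_L(t,Q)$ iff some leaky run of $t$ from $\varphi$ blocks or terminates in $Q$. It therefore suffices to check Def.~\ref{def:rf} with $Q=\emptyset$ for blocking runs, and with $Q=\{\psi\}$ for runs ending in $\psi$. By (\ref{eq:demonic}), these instances are the stated property.
\end{proof}

Both runs are universally quantified, so self-composition~\cite{Barthe} turns the property into an ordinary proof obligation. In fact, the obligation that~\cite[App.~F]{DPM} generates for framing compares two such runs without leaks. It is enough to let $\varphi\oplus r$ range over $D_m$ and to add one step to the first copy of the body: after each call made by the body itself, replace the state by an arbitrary smaller one. The monotonicity obligations inside method bodies are then no longer needed, and the check is exact.

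\section{Limits of Exact Conditions}\label{sec:limits}

Ideally, a condition as simple as robust framing would be exact for all recursive libraries, for each individual client, and for plain annotations, and would always reduce to a small standard proof obligation. We show that each of these four extensions is impossible. The first result is unconditional, and the others assume that the relevant complexity classes differ. All examples use non-backtracking verifiers.

A resource is now a permission amount in $\{0,1\}$ or in $[0,1]\cap\mathbb Q$, with addition defined up to $1$. The statements $\kw{fill}$ and $\kw{drop}$ set the amount to $1$ and $0$. Both can be written with \texttt{inhale}, \texttt{exhale}, and \texttt{perm}. For a method $\mathit{nop}$ with an empty body, we abbreviate
\[ x:=\mathit{pick}(v)\quad=\quad\kw{fill};\ \mathit{nop}(v);\ x:=\kw{perm};\ \kw{drop}, \]
where the call leaves the caller's store unchanged and the argument $v$ is optional. The definitions and (\ref{eq:wand}) give $W_{\mathit{nop}}(X)=\up X=L_{\mathit{nop}}(X)$. Consequently,
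\[ \wpre_W(x:=\mathit{pick}(v),X)=\{(\sigma,h)\mid\exists a\in R.\ (\sigma[x\mapsto a],0)\in X\}, \]
whereas inlining $\mathit{nop}$ always gives $x=1$. The statement $\mathit{trap}=(x:=\mathit{pick}();\ \kw{assert}\ x=0)$ thus succeeds under $W$ and fails under $I^n$ for $n\ge1$.

\subsection{Unrestricted Recursion Has No First-Order Condition}\label{sec:pi11}

\begin{theorem}
There are robustly framing libraries $M_e$ with computable atomic statements, differing only in a numeric constant $e$, such that the set of $e$ for which $M_e$ is always-preserving is $\Pi^1_1$-complete. The same set arises for one fixed client with bound $2$, and for plain annotations. In particular, it is not definable in first-order arithmetic.
\end{theorem}
\begin{proof}
There is a uniformly computable family of trees $\mathcal T_e\subseteq\mathbb N^*$ such that the set of $e$ for which $\mathcal T_e$ has no infinite branch is $\Pi^1_1$-complete~\cite[Ch.~16]{Rogers}. Using rational amounts, let $M_e$ consist of $\mathit{nop}$ and
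\[ \mathit{walk}(w)\ \{\ x:=\mathit{pick}(w);\ \kw{assert}\ x=\tfrac1{k+2}\text{ for some $k$ with }wk\in\mathcal T_e;\ \mathit{walk}(wk)\ \}, \]
where $k$ is computed from $x$. For $n\ge2$, $I^n_{\mathit{walk}}$ is constantly empty. So $L_{\mathit{walk}}$ and $\wpre_L(s_{\mathit{walk}},\cdot)$ are constantly empty, and $M_e$ is robustly framing.

Suppose that $\mathcal T_e$ has an infinite branch $f$. Let $\mathit{walk}(w)$ require amount $0$ and that $w$ is a prefix of $f$, and let it ensure false. Let $\mathit{nop}(w)$ require amount $1$ and ensure amount $1/(f(|w|)+2)$. With this plain annotation, the client $\mathit{walk}(\varepsilon)$ verifies. It fails when inlined with bound $2$.

Suppose that there is no infinite branch. By $W=F(W)$, a state in $W_{\mathit{walk}}(\Sigma)$ with argument $w$ yields another with an argument $wk\in\mathcal T_e$. Iterating would produce an infinite branch, so $W_{\mathit{walk}}(\Sigma)=\emptyset$. Hence $W=L$, and $M_e$ is always-preserving.
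\end{proof}

So well-foundedness cannot be dropped from Theorem~\ref{thm:exact}(1), and the ranking of Theorem~\ref{thm:rank} cannot be replaced by an arithmetical condition.

\subsection{A Single Client is Harder than All Clients}

It is observed informally in~\cite{DPM} that exactness for individual clients needs whole-program reasoning. Together with Corollary~\ref{cor:ptime}, the next theorem makes the gap precise.

\begin{theorem}
For explicit recursion-free programs, deciding whether inlining with a given bound is verification-preserving is PSPACE-hard.
\end{theorem}
\begin{proof}
Let $\Phi=\mathsf Q_1z_1\cdots\mathsf Q_Nz_N.\ C_1\wedge\dots\wedge C_K$ be a quantified Boolean formula with clauses $C_j$. Take $R=\{0,1\}$ and stores with a bit $x$ and a number $j\in\{0,\dots,K\}$. Methods $q_i$ take no arguments, return $j$, and end with $\kw{drop}$. Method $q_{N+1}$ havocs $j$ in $\{1,\dots,K\}$. For $i\le N$, method $q_i$ obtains $x$ by $\mathit{pick}$ if $\mathsf Q_i=\exists$, and by havoc otherwise. It then calls $j:=q_{i+1}()$, and resets $j$ to $0$ if $j\ne0$ and $z_i=x$ satisfies $C_j$.

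For $J\subseteq\{0,\dots,K\}$ with $0\in J$, let $X_J$ be the set of states with $j\in J$. Let $C_j^{\ge i}$ be the restriction of $C_j$ to $z_i,\dots,z_N$. We claim that $W_{q_i}(X_J)$ is $\Sigma$ if
\[ \mathsf Q_iz_i\cdots\mathsf Q_Nz_N.\ \textstyle\bigwedge_{j\notin J}C_j^{\ge i} \]
is true, and is empty otherwise. A state with amount $0$ lies in $\up(r\wand X_J)$ iff it lies in $X_J$, so the final $\kw{drop}$ makes the frame irrelevant. For $i=N+1$, both sides say that $J$ contains all indices. For $i\le N$ and a given value of $x$, the inner call must establish $X_{J'}$, where $J'$ adds to $J$ the clauses satisfied by $z_i=x$. The claim follows by downward induction.

By Theorem~\ref{thm:annot}, the client $\mathit{trap};\ j:=q_1();\ \kw{assert}\ j=0$ is verifiable iff $\Phi$ is true. It fails when inlined with bound $N+1$. So inlining is verification-preserving iff $\Phi$ is false.
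\end{proof}

\subsection{Ghost Parameters are Needed}

\begin{theorem}
If only plain annotations are admitted, deciding whether an explicit recursion-free library is always-preserving is coNP-hard.
\end{theorem}
\begin{proof}
Take $R=\{0,1\}$ and the heuristic that offers just the set of all remainders. Given a 3-CNF formula over $z_1,\dots,z_N$, use argument-free copies $\mathit{nop}_0,\dots,\mathit{nop}_N$ of $\mathit{nop}$. Method $\mathit{top}$ executes $\mathit{trap}$ with $\mathit{nop}_0$ and branches non-deterministically over the clauses. Each branch picks a value for each variable $z_i$ of its clause with $\mathit{nop}_i$, and asserts the clause.

Let $\beta$ be a satisfying assignment, and set $\beta_0=0$. Let $\mathit{nop}_i$ require amount $1$ and ensure amount $\beta_i$. Let $\mathit{top}$ require amount $0$ and ensure true. Then the client $\mathit{top}()$ verifies modularly, but it fails when inlined with bound $2$.

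Now let the formula be unsatisfiable, and let a monotonic client verify with a plain annotation $\mathcal A$. The set $O_i$ of amounts after a successful call to $\mathit{nop}_i$ from amount $1$ depends only on $i$. It is non-empty, because the precondition of $\mathit{nop}_i$ lies in the upward closure of its postcondition. If the body of $\mathit{top}$ verified from any state, the values $\min O_i$ would satisfy every clause. So all preconditions of $\mathit{top}$ are empty.

For the environment from the proof of Theorem~\ref{thm:annot}, this means that $E^{\mathcal A}_{\mathit{top}}$ is constantly empty. Since also $E^{\mathcal A}\sqsubseteq W$, we get $\up E^{\mathcal A}_m(Y)\subseteq I_m(\up Y)$ for all $m$ and $Y$. Lemma~\ref{lem:sim} with $T=\Sigma$ shows that the inlined client verifies. The library is thus always-preserving for plain annotations iff the formula is unsatisfiable.
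\end{proof}

\subsection{Non-Determinism Rules Out a Small Standard Check}

\begin{proposition}
For recursion-free libraries over Boolean variables and $R=\{0,1\}$, given as program text, deciding whether a library is always-preserving is PSPACE-hard.
\end{proposition}
\begin{proof}
Given a quantified Boolean formula, let $\mathit{top}$ execute $\mathit{trap}$, assign the variables in quantifier order by $\mathit{pick}$ or havoc, and assert the matrix. Then $L_{\mathit{top}}$ is constantly empty, and $W_{\mathit{top}}(\Sigma)$ is empty iff the formula is false. Apply Lemma~\ref{lem:test}.
\end{proof}

Verifying a call-free, loop-free Boolean program is in coNP. So, unless coNP equals PSPACE, no polynomial-time translation to such programs extends Proposition~\ref{prop:det} to non-deterministic code.

\section{Related Work}

The closest work is that of Dardinier, Parthasarathy, and M\"uller~\cite{DPM}. We take from it the problem, the notion of always-preserving code, resource bounds, the simulation behind Lemma~\ref{lem:sim}, and the self-composition that Sect.~\ref{sec:auto} modifies. Its examples already show that leaks cause false positives, which is why it requires monotonicity. Its completeness theorem builds annotations with ghost indices from a verified inlined program, and corresponds to the inequality $I\sqsubseteq W$ for truncated programs. Robust framing, the converse theorems, and the lower bounds are new here. Their work, unlike ours, is mechanized and evaluated on real test suites.

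Safety monotonicity and the frame property originate in the semantics of local reasoning~\cite{Yang,Calcagno}. Hoare et al.~\cite{Hoare} study locality for arbitrary predicate transformers, and Chargu\'eraud~\cite{CFML} closes characteristic formulae under framing and the discarding of resources. Our operator $F$ is a closure of this kind. The annotation in Theorem~\ref{thm:annot} follows the classical use of auxiliary variables in completeness proofs~\cite{Kleymann}.

Modeling proof search by angelic choice is due, in this setting, to Dardinier et al.~\cite{CoreIVL}, who use it to prove translational verifiers sound. Ling et al.~\cite{Ling} extend that framework to non-trivial state encodings. Both concern soundness with respect to a program logic, whereas we compare two uses of the same verifier. Our model admits backtracking, but still assumes that exhaling an annotation only splits the state. It does not capture proof steps triggered by the annotation itself, such as the region creation in Caper described in~\cite{DPM}.

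Alur, La Torre, and Madhusudan~\cite{Alur} distinguish global strategies in recursive games from modular strategies, which cannot see the calling context, and prove NP-completeness of reachability for the latter. Our distinction between ghost and plain annotations is analogous, and our finite reductions use familiar encodings of formulas as games. Apt and Plotkin~\cite{Apt} showed that countable choice leads to $\Pi^1_1$-complete problems and to ordinal rankings. In our setting, the choice is that of a permission amount.

\section{Conclusion}

Robust framing is strictly weaker than the known semantic condition and still guarantees verification-preserving inlining. With ghost parameters and well-founded recursion, it holds exactly for the always-preserving libraries, and its ranked form does so for all libraries. The lower bounds show that equally simple exact conditions should not be expected for single clients, plain annotations, or unrestricted recursion. The check for deterministic code is a small change to an existing proof obligation, and evaluating it in a verifier is a natural next step.

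\appendix

\section{Loops}\label{app:loops}

We translate a loop $w=\kw{while}\,(b)\,\{t\}$ to $\mathit{rep};\ \kw{assume}\ \neg b$, where
\[ \mathit{rep}=\ndif{\ell()}{\kw{skip}},\qquad s_\ell=\kw{assume}\ b;\ (t;\ \mathit{rep}). \]
The fresh method $\ell$ receives and returns the whole store. Nested loops are translated from the inside out. We check that the translation preserves unrolling, modular proofs, and the semantic condition as defined in~\cite[Apps.~A and~B]{DPM}. Theorem~\ref{thm:bounded} then also subsumes the version of their theorem with loops.

\paragraph{Unrolling.}
In~\cite{DPM}, $w$ unrolls to $\kw{assume}\ \neg b$ at bound $0$. At bound $n+1$ it unrolls to a conditional on $b$ whose positive branch is $t;w$ unrolled at bound $n$. In the translation, $\mathit{rep}|0$ is equivalent to $\kw{skip}$. At bound $n+1$, distributing the final $\kw{assume}\ \neg b$ over both branches gives the same conditional.

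\paragraph{Invariants.}
For a store $\sigma$, let $J_\sigma$ be the set of states that satisfy the invariant and agree with $\sigma$ on the variables not modified by $t$. The loop rule of~\cite{DPM} checks that $\kw{assume}\ b;\ t$ leads from $J_\sigma$ to $\up J_\sigma$. It then exhales and inhales $J_\sigma$, and assumes $\neg b$.

Give $\ell$ a ghost value $\sigma$ with pre- and postcondition $J_\sigma$ for each store that passes this check, and a default ghost value with empty precondition. The outer call passes the current store if it passes the check, and the default otherwise. The recursive call passes on its own ghost value. The body of $\ell$ verifies, because both branches of $\mathit{rep}$ lead from $\up J_\sigma$ to $\up J_\sigma$. The outer call behaves like the exhale and inhale of the loop rule. The $\kw{skip}$ branch adds no outcome, since the current state $p\oplus r$, with $p\in J_\sigma$, is already an outcome of the call.

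\paragraph{The semantic condition.}
At bound $0$, the condition of~\cite{DPM} for $w$ and $T$ is $\mono(T,\kw{assume}\ \neg b)$. At bound $n+1$, let $T_b$ be the set of states of $T$ in which $b$ is true. The condition requires:
\begin{enumerate}
\item $\mono(\Sigma,\kw{assume}\ b)$ and $\mono(\Sigma,\kw{assume}\ \neg b)$;
\item $\framing(T_b,t|n)$ and the semantic condition for $t$ and $T_b$ at bound $n$;
\item the semantic condition for $w$ and $\nxt(\down T_b,t|n)$ at bound $n$.
\end{enumerate}

First observe that $\framing(T,t_1)$ and $\framing(\nxt(\down T,t_1),t_2)$ imply $\framing(T,t_1;t_2)$. Indeed, let $\varphi\oplus r\in\down T$ and $\varphi\in\wpre_I(t_1,Y)$ with $Y=\wpre_I(t_2,X)$. By framing and Lemma~\ref{lem:runs}(1), $t_1$ leads from $\varphi\oplus r$ to states $\psi\oplus r\oplus d\in\nxt(\down T,t_1)$ with $\psi\in Y$. Framing of $t_2$ with the frame $r\oplus d$ leads from there to $\up(X\oplus r)$.

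We now show by induction on $n$ that the loop condition implies $\SC(T,\mathit{rep}|n)$ and $\framing(T,\mathit{rep}|n)$. Both are trivial for $n=0$. At bound $n+1$, item (1) says that a defined value of $b$ persists in larger states. So $\kw{assume}\ b$ is framing, and $\down\nxt(\down T,\kw{assume}\ b)=\down T_b$. All clauses depend only on the downward closure of their bound. Items (2) and (3), the induction hypothesis, and the observation above therefore give $\SC(T,s_\ell|n)$ and $\framing(T,s_\ell|n)$. These imply both claims for $\mathit{rep}|(n+1)$.

Finally, the trailing $\kw{assume}\ \neg b$ is monotonic on the required states. For positive bounds this follows from item (1). For bound $0$ it is the loop condition itself.

\end{document}
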